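\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathrm{e}}

\title[Liouville theorems with a linear flow at infinity]{Liouville theorems for the 3D stationary Navier--Stokes equations with a linear flow at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Liouville problem for the stationary Navier--Stokes equations in $\R^3$ asks whether a solution must coincide with the flow prescribed at infinity. We solve it for every nondegenerate linear flow at infinity, without smallness or symmetry assumptions.\\
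(i). If $A$ is an invertible matrix and a smooth solution satisfies
\[
\int_{\R^3}|\nabla u-A|^2\,dx<\infty,
\]
then $\nabla u\equiv A$.\\
(ii). If a solution is a bounded perturbation of a nondegenerate strain, with transversally localized vorticity and zero circulation, then the perturbation is constant. This settles the zero-circulation case of the three-dimensional uniqueness problem for Burgers vortices. For the axisymmetric strain we deduce a criterion with the velocity decay $o(1/r)$, where $r$ is the distance to the axis. This rate is optimal.

The proofs compare two estimates for the energy flux through equipotential surfaces far upstream.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier results}

This paper concerns smooth solutions of
\begin{equation}\label{eq:NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0\qquad\text{in }\R^3,
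\end{equation}
which approach an affine flow $Ax+c$ at infinity. In this setting the finite Dirichlet integral of Leray \cite{L1933} takes the form
\begin{equation}\label{eq:D}
\int_{\R^3}|\nabla u-A|^2\,dx<\infty,\qquad (\nabla u)_{ij}=\partial_ju_i .
\end{equation}
By the Sobolev inequality, \eqref{eq:D} implies that $v=u-Ax-c$ belongs to $L^6(\R^3)$ for a unique vector $c$. The Liouville problem is to decide whether $v\equiv0$.

The case $A=0$ has been studied extensively. For $c\neq0$ the answer is affirmative, by the theory of the Oseen system \cite[Chapter X]{G2011}. An analogue in the half-plane was recently obtained by Sun--Zhang \cite{SZ2026}. For $c=0$ the question is Leray's problem, which is unsolved, although its planar version was settled by Gilbarg--Weinberger \cite{GW1978}. Sufficient conditions were given by Galdi \cite{G2011}, Chae--Wolf \cite{CW2016}, Seregin \cite{S2016} and Kozono--Terasawa--Wakasugi \cite{KTW2017}. Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS2009} treated axisymmetric flows without swirl, and Wang--Zhang \cite{WZ2026} treated flows whose vorticity lies in a fixed plane. Criteria that require decay only in the distance to an axis were proved by Wang \cite{W2019} and Zhao \cite{Z2019} for axisymmetric flows, and by Wang--Yang \cite{WY2026} without symmetry.

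For $A\neq0$ the background can transfer energy to the perturbation. The energy identity formally becomes
\begin{equation}\label{eq:energy}
\int_{\R^3}|\nabla v|^2\,dx=-\int_{\R^3}v\cdot Av\,dx .
\end{equation}
For a symmetric traceless $A\neq0$ the right-hand side has no sign, and under \eqref{eq:D} it need not converge. So no amount of decay reduces the problem to \eqref{eq:energy}. Stretching can in fact balance viscosity. For
\begin{equation}\label{eq:axi}
A=\diag\bigl(-\tfrac12,-\tfrac12,1\bigr),
\end{equation}
Burgers \cite{B1948} found the solutions
\begin{equation}\label{eq:Burgers}
u=Ax+\frac{\Gamma}{2\pi r}\bigl(1-\ee^{-r^2/4}\bigr)e_\theta,\qquad r=(x_1^2+x_2^2)^{1/2},\quad \Gamma\in\R .
\end{equation}
Their counterparts in asymmetric strains were constructed by Gallay--Wayne \cite{GW2006,GW2007} and Maekawa \cite{M2009}. The global stability theorem of Gallay--Wayne \cite{GW2005} implies that \eqref{eq:Burgers} are the only steady two-dimensional perturbations of \eqref{eq:axi} generated by an integrable vorticity. Three-dimensional stability was proved by Gallay--Wayne \cite{GW2006} for small $\Gamma$ and by Gallay--Maekawa \cite{GM2011} for all $\Gamma$. These two results concern small perturbations.

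To our knowledge, it has remained open whether a strain can sustain a large three-dimensional steady structure of finite enstrophy, such as a ring, a knot or a hairpin vortex. We show that a nondegenerate strain cannot.

\subsection{Main results and ideas}

Our main theorem answers the Liouville problem for all invertible $A$.

\begin{Thm}\label{thm:D}
Let $A$ be an invertible real $3\times3$ matrix, and let $(u,p)$ be a smooth solution of \eqref{eq:NS} satisfying \eqref{eq:D}. Then $A$ is symmetric and traceless, and $u=Ax+c$ for a constant vector $c$.
\end{Thm}

Nothing is assumed about the growth of $p$, here or below.

The other two theorems allow perturbations that do not decay in the stretching directions. After a rotation, an invertible symmetric traceless matrix has the form
\begin{equation}\label{eq:A}
A=\diag(a_1,a_2,a_3),\qquad a_1\leq a_2\leq a_3,\qquad a_1+a_2+a_3=0,\qquad a_2\neq0 .
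\end{equation}
Let $d\in\{1,2\}$ be the number of negative eigenvalues, and write $x=(y,z)\in\R^d\times\R^{3-d}$. The flow $Ax$ enters along $y$ and leaves along $z$, so we refer to large $|y|$ as \emph{upstream}.

\begin{Thm}\label{thm:vorticity}
Let $A$ satisfy \eqref{eq:A}. Let $(u,p)$ be a smooth solution of \eqref{eq:NS} such that $u-Ax$ is bounded, and suppose that $\omega=\curl u$ satisfies
\begin{equation}\label{eq:vort-decay}
\sup_{z}|\omega(y,z)|\leq C(1+|y|)^{-\beta}\qquad\text{for some }\beta>\frac{a_3}{|a_d|}.
\end{equation}
If $d=2$, assume also that the circulation vanishes:
\begin{equation}\label{eq:circ}
\int_{\R^2}\omega_3(y,0)\,dy=0 .
\end{equation}
Then $u-Ax$ is constant.
\end{Thm}

For $d=2$ we have $a_3/|a_2|\geq2$, so the integral in \eqref{eq:circ} converges. For the strain \eqref{eq:axi}, the condition on the exponent is $\beta>2$. In that case there is also a criterion in terms of the velocity.

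\begin{Thm}\label{thm:velocity}
Let $A$ be given by \eqref{eq:axi}. Let $(u,p)$ be a smooth solution of \eqref{eq:NS} such that $u-Ax$ and $\curl u$ are bounded. If
\begin{equation}\label{eq:vel-decay}
\lim_{r\to\infty}\ r\sup_{|y|=r,\ z\in\R}|u(x)-Ax|=0,
\end{equation}
then $u=Ax$.
\end{Thm}

\begin{Rem}
The vortices \eqref{eq:Burgers} show that \eqref{eq:circ} cannot be omitted, and that the rate $o(1/r)$ in \eqref{eq:vel-decay} cannot be replaced by $O(1/r)$. The uniform bounds in $z$ cannot be relaxed to linear growth either. Indeed, the meridional part of the vortex of Sullivan \cite{S1959},
\[
u=\Bigl(-\frac r2+\frac6r\bigl(1-\ee^{-r^2/4}\bigr)\Bigr)e_r+z\bigl(1-3\ee^{-r^2/4}\bigr)e_z,
\]
solves \eqref{eq:NS} with zero circulation, and its vorticity has Gaussian decay in $r$.
\end{Rem}

\begin{Rem}
Our results do not cover singular matrices, such as the planar strain or the case $A=0$ of Leray's problem. We also do not prove the three-dimensional uniqueness of \eqref{eq:Burgers} for $\Gamma\neq0$.
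\end{Rem}

The central step is Theorem \ref{thm:vorticity}. Let $Q=p+\frac12|u|^2$ be the head pressure, normalized to vanish upstream, and let $q(y)=\frac12\sum_{j\leq d}|a_j|y_j^2$. Barrier arguments show that a solution with $\omega\not\equiv0$ satisfies, far upstream,
\[
|\omega|+|Q|\lesssim(1+|z|)\,\ee^{-7q/8},\qquad\text{and}\qquad -Q\gtrsim\ee^{-5q/4}\quad\text{for }|z|\leq\tfrac12 .
\]
Since there is no circulation, we can write $u=\nabla\Phi+w$ there, with $w$ as small as $\omega$. Now consider the local energy balance
\[
\diver(u\times\omega-Qu)=|\omega|^2 .
\]
The viscous flux $u\times\omega$ is orthogonal to $u$, so its component normal to a level surface of $\Phi$ is \emph{quadratic} in the small quantities. The same holds for the dissipation upstream of that surface. The convective flux $Qu$, however, has a sign and is \emph{linear} in $Q$. These facts are incompatible with the lower bound for $-Q$.

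Theorems \ref{thm:D} and \ref{thm:velocity} are reduced to Theorem \ref{thm:vorticity} through an integral inequality for $\sup_z|\omega|$.

Several tools come from earlier work. The maximum principle for $Q$ was used by Gilbarg--Weinberger \cite{GW1978}, and in the presence of a linear drift by Ne\v cas--R\r u\v zi\v cka--\v Sver\'ak \cite{NRS1996} and Tsai \cite{T1998}. The explicit semigroup of Subsection \ref{subsec:semigroup} and its damping of axial derivatives are basic to \cite{GW2006,GM2011}. Bounding a field by its axial supremum and integrating the kernel along the axis is the device applied to the Biot--Savart law in \cite{WY2026}. The new ingredient is the comparison of fluxes through the level surfaces of $\Phi$.

\subsection{Notation and organization}

Unless stated otherwise, $A$ satisfies \eqref{eq:A} and $v=u-Ax$, so that $\omega=\curl v$. We set
\[
b_j=-a_j\quad(j\leq d),\qquad B=\diag(b_1,\dots,b_d),\qquad
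q(y)=\tfrac12\,y\cdot By,\qquad q_+(z)=\tfrac12\sum_{j>d}a_jx_j^2 .
\]
Thus $b_1\geq b_d>0$ and $Ax=\nabla(q_+-q)$. We split $v=(v_y,v_z)$ in the same way as $x$. For a continuous function $f$ on $\R^3$, put
\[
f^*(y)=\sup_z|f(y,z)| .
\]
The upstream regions are
\[
U_R=\{x:|y|>R\}\quad\text{if }d=2,\qquad U_R=\{x:y>R\}\quad\text{if }d=1 .
\]
The space of continuous functions vanishing at infinity is denoted by $C_0$, and $\|\cdot\|_s$ is the $L^s$ norm. The constants $C,c>0$, and those implied by $\lesssim$ and $\sim$, may depend on $A$, on the solution and on fixed exponents.

Section \ref{sec:prelim} contains the basic identities and the semigroup estimates. Theorem \ref{thm:vorticity} is proved in Section \ref{sec:flux}, and Theorems \ref{thm:D} and \ref{thm:velocity} in Section \ref{sec:decay}. Appendix \ref{sec:appendix} provides the regularity estimates that follow from \eqref{eq:D}.

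\section{Preliminaries and linear estimates}\label{sec:prelim}

\subsection{Vorticity and head pressure}

Let $L=-\Delta+u\cdot\nabla$. The vorticity equation is
\begin{equation}\label{eq:vort}
L\omega=(A+\nabla v)\omega .
\end{equation}
Equivalently,
\begin{equation}\label{eq:vort2}
\mathcal L\omega+\curl(v\times\omega)=0,\qquad \mathcal L=\Delta-Ax\cdot\nabla+A .
\end{equation}
The momentum equation can be written as
\begin{equation}\label{eq:gradQ}
\nabla Q=u\times\omega-\curl\omega .
\end{equation}
It gives $\Delta Q=\diver(u\times\omega)=|\omega|^2-u\cdot\curl\omega$ and $u\cdot\nabla Q=-u\cdot\curl\omega$. Therefore
\begin{equation}\label{eq:LQ}
LQ=-|\omega|^2,
\end{equation}
and the vector field $E=u\times\omega-Qu$ satisfies
\begin{equation}\label{eq:E}
\diver E=|\omega|^2,\qquad E\cdot u=-Q|u|^2 .
\end{equation}
If $v$ is bounded and $\theta>0$, direct differentiation gives
\begin{equation}\label{eq:LGauss}
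L\ee^{-\theta q}=\bigl(\theta(1-\theta)|By|^2+O(1+|y|)\bigr)\ee^{-\theta q},
\end{equation}
uniformly in $z$. Far upstream, $\ee^{-\theta q}$ is thus a supersolution for $\theta<1$ and a subsolution for $\theta>1$.

\subsection{The semigroup generated by the strain}\label{subsec:semigroup}

Let $g_\sigma$ be the centered Gaussian density on $\R$ with variance $\sigma^2$. The semigroup associated with $\mathcal L$ is
\begin{equation}\label{eq:S}
S(t)f(x)=\ee^{tA}\int_{\R^3}\prod_{j=1}^3g_{\sigma_j}\bigl(\xi_j-\ee^{-a_jt}x_j\bigr)f(\xi)\,d\xi,
\qquad \sigma_j^2=\frac{1-\ee^{-2a_jt}}{a_j}.
\end{equation}
Throughout the paper we write $\tau=\min\{1,\sqrt t\}$. Then
\begin{equation}\label{eq:sigma}
\sigma_j\sim\tau\ee^{b_jt}\quad(j\leq d),\qquad \sigma_j\sim\tau\quad(j>d).
\end{equation}
Define
\begin{equation}\label{eq:alpha}
\alpha=b_1\quad\text{if }d=2,\qquad \alpha=a_3=b_1-a_2\quad\text{if }d=1 .
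\end{equation}
For a bounded field $F$, we define $S(t)\curl F$ by moving the derivative onto the kernel.

\begin{Lem}\label{lem:kernel}
There is $c_0>0$ such that, with $G_\tau(y)=\tau^{-d}\ee^{-c_0|y|^2/\tau^2}$, every bounded continuous vector field $F$ satisfies
\begin{equation}\label{eq:kernel}
\bigl(S(t)\curl F\bigr)^*(y)\leq C\tau^{-1}\ee^{\alpha t}\int_{\R^d}G_\tau(y-\eta)F^*(\ee^{tB}\eta)\,d\eta,\qquad t>0 .
\end{equation}
\end{Lem}

\begin{proof}
The $i$th component of $\curl F$ contains only the derivatives $\partial_j$ with $j\neq i$. We have $|g_\sigma'|\leq C\sigma^{-1}g_{2\sigma}$ and $g_\sigma\leq2g_{2\sigma}$. Bounding $|F|$ by $F^*$ and integrating in the variables $\xi_j$ with $j>d$, we obtain
\[
|S(t)\curl F(x)|\leq C\max_{i\neq j}\frac{\ee^{a_it}}{\sigma_j}\int_{\R^d}\prod_{l\leq d}g_{2\sigma_l}\bigl(\xi_l-\ee^{b_lt}y_l\bigr)F^*(\xi)\,d\xi .
\]
By \eqref{eq:sigma}, the maximum is at most $C\tau^{-1}\ee^{\alpha t}$. This is immediate for $d=1$. For $d=2$ only $i=3$ produces growth, and then $j\leq2$ and $a_3-b_j\leq b_1$. The substitution $\xi=\ee^{tB}\eta$ gives \eqref{eq:kernel}, because $\sigma_l\ee^{-b_lt}\sim\tau$.
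\end{proof}

\begin{Lem}\label{lem:Duhamel}
Let $(u,p)$ be a smooth solution of \eqref{eq:NS} for which $v$ and $\omega$ are bounded. Then
\begin{equation}\label{eq:Duhamel}
\omega=S(T)\omega+\int_0^TS(t)\curl(v\times\omega)\,dt,\qquad T>0 .
\end{equation}
Moreover, $\omega$ and $\nabla v$ are bounded and uniformly $\frac12$-H\"older continuous on $\R^3$.
\end{Lem}

\begin{proof}
Put $F=v\times\omega$. If $\psi$ is a Schwartz field, then its image $\psi_t$ under the adjoint of $S(t)$ is a $C^1$ curve in the Schwartz class that solves the adjoint evolution equation. By \eqref{eq:vort2},
\[
\frac{d}{dt}\langle\omega,\psi_t\rangle=\langle\mathcal L\omega,\psi_t\rangle=-\langle\curl F,\psi_t\rangle .
\]
Integration in $t$ proves \eqref{eq:Duhamel} in the sense of distributions. Both sides are continuous, so the identity holds pointwise.

For $0<t\leq1$, formula \eqref{eq:S} gives $\|S(t)\curl F\|_\infty\lesssim t^{-1/2}$ and $\|\nabla S(t)\curl F\|_\infty\lesssim t^{-1}$. The $\frac12$-H\"older seminorm of $S(t)\curl F$ is therefore $O(t^{-3/4})$. Since $S(1)\omega$ is Lipschitz, \eqref{eq:Duhamel} with $T=1$ proves the claim for $\omega$. The claim for $\nabla v$ follows from interior Schauder estimates for $-\Delta v=\curl\omega$ on unit balls \cite[Chapter 4]{GT2001}.
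\end{proof}

\section{Energy flux through upstream equipotential surfaces}\label{sec:flux}

In this section $u$ satisfies the hypotheses of Theorem \ref{thm:vorticity}. We first establish Gaussian upper and lower bounds, and then compare them by means of \eqref{eq:E}.

\subsection{Gaussian decay of the vorticity}

\begin{Lem}\label{lem:Gauss}
For every $\theta\in(0,1)$,
\begin{equation}\label{eq:Gauss}
|\omega(x)|\leq C_\theta\,\ee^{-\theta q(y)},\qquad |\nabla\omega(x)|\leq C_\theta(1+|x|)\,\ee^{-\theta q(y)} .
\end{equation}
\end{Lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:gradv}
(\nabla v)^*(y)\to0\qquad\text{as }|y|\to\infty .
\end{equation}
Indeed, let $x^n=(y^n,z^n)$ with $|y^n|\to\infty$. By Lemma \ref{lem:Duhamel}, a subsequence of $v(x^n+\cdot)$ converges in $C^1_{\rm loc}$. The limit is bounded and divergence free, and it is curl free by \eqref{eq:vort-decay}. Hence it is constant, which proves \eqref{eq:gradv}.

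Choose $\gamma$ and $\mu$ with $a_3<\mu<\gamma b_d$ and $\gamma<\beta$. Since $v$ is bounded,
\[
L|y|^{-\gamma}\geq\bigl(\gamma b_d-C|y|^{-1}\bigr)|y|^{-\gamma}\qquad\text{for }|y|\geq1,
\]
and
\begin{equation}\label{eq:Lz}
L|z|^2=4q_+(z)+2v_z\cdot z-2(3-d)\geq c|z|^2-C .
\end{equation}
So the function $Z=|y|^{-\gamma}(K+|z|^2)$ satisfies $LZ\geq(\gamma b_d-C|y|^{-1}-CK^{-1})Z$. Using also \eqref{eq:LGauss} and \eqref{eq:gradv}, we can fix $K$ and $R\geq1$ so large that
\[
LZ\geq\mu Z,\qquad L\ee^{-\theta q}\geq\mu\ee^{-\theta q},\qquad a_3+|\nabla v|<\mu\qquad\text{for }|y|\geq R .
\]
Take $C_1>0$ with $|\omega|\leq C_1\ee^{-\theta q}$ on $\{|y|=R\}$. For $\varepsilon>0$ set $h=C_1\ee^{-\theta q}+\varepsilon Z$, so that $Lh\geq\mu h$.

By \eqref{eq:vort-decay}, the quotient $|\omega|/h$ tends to zero as $|x|\to\infty$ in $\{|y|\geq R\}$. Suppose that its supremum $m$ over this set exceeds $1$. Then $m$ is attained at an interior point, near which $\omega\neq0$ and $|\omega|$ is smooth. There \eqref{eq:vort} and the inequality $|\nabla|\omega||\leq|\nabla\omega|$ give $L|\omega|\leq(a_3+|\nabla v|)|\omega|$. The function $|\omega|-mh$ has a local maximum equal to zero at this point, so
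\[
0\leq L(|\omega|-mh)\leq(a_3+|\nabla v|-\mu)|\omega|<0 .
\]
This contradiction shows that $|\omega|\leq h$. Letting $\varepsilon\to0$ proves the first bound in \eqref{eq:Gauss}.

On the ball with center $x$ and radius $(1+|x|)^{-1}$, the oscillation of $q$ is bounded independently of $x$. When this ball is rescaled to unit size, \eqref{eq:vort} becomes a linear system with principal part $-\Delta$ and uniformly bounded lower-order coefficients. Interior $W^{2,4}$ estimates \cite[Chapter 9]{GT2001} then give the second bound.
\end{proof}

\subsection{Two-sided bounds for the head pressure}

\begin{Lem}\label{lem:Q}
After adding a constant to $p$, and possibly reflecting the solution in the plane $\{x_1=0\}$ when $d=1$, the following statements hold.

\textup{(i)} $Q\leq0$ in $\R^3$, and for every $\theta\in(0,1)$,
\begin{equation}\label{eq:Qupper}
|Q(x)|\leq C_\theta(1+|z|)\,\ee^{-\theta q(y)}\qquad\text{in }U_1 .
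\end{equation}

\textup{(ii)} If $\omega\not\equiv0$, then there are $c>0$ and $R_1\geq3$ such that
\begin{equation}\label{eq:Qlower}
-Q(x)\geq c\,\ee^{-5q(y)/4}\qquad\text{in }U_{R_1}\cap\{|z|\leq\tfrac12\}.
\end{equation}
\end{Lem}

\begin{proof}
(i) By \eqref{eq:gradQ} and Lemma \ref{lem:Gauss},
\[
|\nabla Q|\leq C_\theta(1+|z|)\,\ee^{-\theta q}\qquad\text{for every }\theta\in(0,1),
\]
where powers of $|y|$ have been absorbed by changing $\theta$. Hence $Q(sy,z)$ has a limit as $s\to+\infty$ for each $y\neq0$, and this limit does not depend on $z$. If $d=2$, integration along large circles shows that it does not depend on $y$ either, and we normalize it to be zero. If $d=1$, there is one limit at each end of the $y$-axis. The reflection in $\{x_1=0\}$ preserves \eqref{eq:NS} and the field $Ax$. We may therefore assume that the larger limit occurs at $y=+\infty$, and we normalize it to be zero.

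Integration along rays now gives \eqref{eq:Qupper}. It also shows that $|Q|\leq C(1+|z|)$ in $\R^3$, and that $\limsup_{|y|\to\infty}Q\leq0$ locally uniformly in $z$.

By \eqref{eq:Lz}, there is $Z_0$ such that $L|z|^2>0$ for $|z|\geq Z_0$. Put
\[
m=\max\Bigl\{0,\ \sup_{|z|\leq Z_0}Q\Bigr\}<\infty .
\]
Let $\varepsilon>0$. On $\{|z|\geq Z_0\}$ we have $L(Q-\varepsilon|z|^2)<0$ by \eqref{eq:LQ}. The function $Q-\varepsilon|z|^2$ is at most $m$ on the boundary of this set, and its upper limit at infinity is nonpositive. Thus $Q-\varepsilon|z|^2\leq m$ there. Letting $\varepsilon\to0$, we get $Q\leq m$ in $\R^3$.

If $m>0$, then $Q$ attains the value $m$ in $\{|z|\leq Z_0\}$. The strong maximum principle gives $Q\equiv m$, which contradicts \eqref{eq:Qupper}. Hence $Q\leq0$.

(ii) If $\omega\not\equiv0$, then $Q<0$ everywhere by \eqref{eq:LQ} and the strong maximum principle. For $|z|\leq1$, let $\ell=1-|z|^2$. The $z$-components of $u$ are bounded on this set, so
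\[
L\ell^2\leq-8|z|^2+C\ell=-8+(8+C)\ell\leq C'\ell^2 .
\]
Together with \eqref{eq:LGauss}, this shows that $h=\ell^2\ee^{-5q/4}$ satisfies
\[
Lh\leq\bigl(-\tfrac5{16}|By|^2+C(1+|y|)\bigr)h\leq0\qquad\text{in }U_{R_1}\cap\{|z|<1\},
\]
provided $R_1$ is large. By compactness, there is $c>0$ such that $Q+ch\leq0$ on $\partial U_{R_1}\cap\{|z|\leq1\}$. The same inequality holds for $|z|=1$, where $h=0$. Moreover, $Q+ch\to0$ at infinity in this region. Since $L(Q+ch)\leq0$, the maximum principle gives $Q+ch\leq0$, and \eqref{eq:Qlower} follows.
\end{proof}

We keep the normalization of Lemma \ref{lem:Q} for the rest of this section.

\subsection{An upstream potential and the flux estimate}

The next lemma is the only place where \eqref{eq:circ} is used.

\begin{Lem}\label{lem:potential}
In $U_2$ we have $u=\nabla\Phi+w$, where $\Phi$ is of class $C^2$ and, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:potential}
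|w|\leq C_\theta\,\ee^{-\theta q},\qquad |\Phi+q-q_+|\leq C(1+|x|).
\end{equation}
\end{Lem}

\begin{proof}
Let $D_s$ be the linear map $(y,z)\mapsto(sy,z)$. For $x\in U_1$ define
\[
w(x)=-\int_1^\infty D_s\bigl(\omega(D_sx)\times(y,0)\bigr)\,ds .
\]
By Lemma \ref{lem:Gauss}, the integral converges in $C^1_{\rm loc}(U_1)$, and
\[
|w|\lesssim\int_1^\infty s|y|\,\ee^{-\theta s^2q}\,ds\lesssim\ee^{-\theta q}.
\]
Let $\Omega$ be the closed two-form $\Omega(X,Y)=\omega\cdot(X\times Y)$. By Cartan's formula, the derivative in $s$ of the pullback of $\Omega$ under $D_s$ is the exterior derivative of the one-form dual to the integrand above. This pullback equals $\Omega$ for $s=1$, and it tends to zero locally uniformly in $U_1$ as $s\to\infty$. Hence $\curl w=\omega$ in $U_1$.

If $d=1$, then $U_1$ is a half-space, and so $v-w=\nabla\chi$ for some function $\chi$. If $d=2$, the integral of $v-w$ over the circle $\{|y|=R,\ z=0\}$ is independent of $R>1$. It tends to zero as $R\to\infty$, by Stokes' theorem, \eqref{eq:circ} and the decay of $w$. Thus $v-w=\nabla\chi$ in this case as well. Since $\nabla\chi$ is bounded in $U_1$, we have $|\chi|\leq C(1+|x|)$ in $U_2$. Now take $\Phi=q_+-q+\chi$.
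\end{proof}

We can now state the key estimate. Its weight grows faster than the reciprocal of the lower bound in \eqref{eq:Qlower}.

\begin{Prop}\label{prop:flux}
With $\Phi$ as in Lemma \ref{lem:potential},
\begin{equation}\label{eq:flux}
\int_{U_3}|Q|\,|u|^2\,\ee^{-3\Phi/2}\,dx<\infty .
\end{equation}
\end{Prop}

\begin{proof}
Apply Lemmas \ref{lem:Gauss}--\ref{lem:potential} with $\theta=\frac78$, and put $\rho=\ee^{-3\Phi/2}$. In $U_2$ we have
\begin{equation}\label{eq:sizes}
|\omega|+|w|+|E|\lesssim(1+|x|)^2\ee^{-7q/8},\qquad
\rho\leq\exp\bigl(\tfrac32q-\tfrac32q_++C(1+|x|)\bigr).
\end{equation}
For $N\geq1$ define
\[
\rho_N=\frac{\rho}{1+\rho/N},\qquad \widetilde\rho_N=\frac{\rho}{(1+\rho/N)^2}.
\]
Then $\widetilde\rho_N\leq\rho_N\leq\min\{\rho,N\}$, the functions $\widetilde\rho_N$ increase to $\rho$ as $N\to\infty$, and
\[
\nabla\rho_N=-\tfrac32\widetilde\rho_N\nabla\Phi=-\tfrac32\widetilde\rho_N(u-w).
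\]
Let $\zeta=\zeta(y)$ be a smooth function supported in $U_2$, with $0\leq\zeta\leq1$ and $\zeta=1$ in $U_3$.

Since $\rho_N\leq N^{3/4}\rho^{1/4}$, the bounds \eqref{eq:sizes} show that $\zeta\rho_NE$ and its divergence have Gaussian decay in all directions. Hence $\int\diver(\zeta\rho_NE)\,dx=0$. Using both identities in \eqref{eq:E} and the sign $Q\leq0$, we can write this as
\begin{equation}\label{eq:identity}
\frac32\int\zeta\widetilde\rho_N|Q||u|^2\,dx
=\int\zeta\rho_N|\omega|^2\,dx+\frac32\int\zeta\widetilde\rho_N\,E\cdot w\,dx+\int\rho_N\,E\cdot\nabla\zeta\,dx .
\end{equation}
The first two integrands on the right are quadratic in $(\omega,w,E)$. By \eqref{eq:sizes} they are bounded, uniformly in $N$, by the integrable function
\[
C(1+|x|)^4\exp\bigl(-\tfrac14q-\tfrac32q_++C|x|\bigr).
\]
The third integrand is supported in $\{2\leq|y|\leq3\}$, so it obeys the same bound. Letting $N\to\infty$ in \eqref{eq:identity} proves \eqref{eq:flux}, by monotone convergence.
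\end{proof}

\subsection{Proof of Theorem \ref{thm:vorticity}}

\begin{proof}[Proof of Theorem \ref{thm:vorticity}]
Suppose that $\omega\not\equiv0$. For large $R$ we have $|u|\geq1$ in $U_R$. By \eqref{eq:Qlower} and \eqref{eq:potential},
\[
|Q|\,|u|^2\,\ee^{-3\Phi/2}\geq c\exp\bigl(\tfrac14q(y)-C|y|\bigr)\qquad\text{in }U_R\cap\{|z|\leq\tfrac12\}.
\]
This contradicts Proposition \ref{prop:flux}. Hence $\omega\equiv0$, so $v$ is a bounded harmonic field and is therefore constant.
\end{proof}

\section{Upstream decay and Liouville theorems}\label{sec:decay}

It remains to derive \eqref{eq:vort-decay} and \eqref{eq:circ} from the hypotheses of Theorems \ref{thm:D} and \ref{thm:velocity}. For $f\geq0$ on $\R^d$, define
\[
K_tf(y)=\tau^{-1}\ee^{\alpha t}\int_{\R^d}G_\tau(y-\eta)f(\ee^{tB}\eta)\,d\eta .
\]
Suppose that $v$ and $\omega$ are bounded and that $S(T)\omega\to0$ pointwise as $T\to\infty$. Then Lemmas \ref{lem:kernel} and \ref{lem:Duhamel} give
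\begin{equation}\label{eq:envelope}
\omega^*\leq C\int_0^\infty K_t\bigl[(v\times\omega)^*\bigr]\,dt .
\end{equation}

\subsection{Decay from a finite Dirichlet integral and proof of Theorem \ref{thm:D}}

\begin{Prop}\label{prop:decay}
Let $A$ satisfy \eqref{eq:A}, and let $(u,p)$ be a smooth solution of \eqref{eq:NS} with $v\in L^6(\R^3)$ and $\nabla v\in L^2(\R^3)$. Then $\omega^*(y)\leq C_n(1+|y|)^{-n}$ for every $n\geq1$.
\end{Prop}

\begin{proof}
Put $F=v\times\omega$ and $V(x_1)=\sup_{x_2,x_3}|v(x)|$. By Lemmas \ref{lem:H2} and \ref{lem:V}, the fields $v$ and $\omega$ belong to $C_0$, and
\[
\omega\in H^2(\R^3),\qquad\omega^*\in L^2(\R^d),\qquad V\in L^s(\R)\quad\text{for all }s>2 .
\]

\noindent\underline{\textbf{A mixed-norm estimate.}}
Let $\delta=|a_2|/4$, and fix $s>2$ so close to $2$ that $b_1(\frac12-\frac1s)\leq\delta$. Define $m\in(1,2)$ by $\frac1m=\frac12+\frac1s$, and set
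\[
\|f\|_Y=\|f\|_{L^m(\R)}\quad\text{if }d=1,\qquad
\|f\|_Y=\bigl\|\,\|f\|_{L^m(dy_1)}\bigr\|_{L^2(dy_2)}\quad\text{if }d=2 .
\]
H\"older's inequality in $y_1$ gives $\|F^*\|_Y\leq\|V\|_s\|\omega^*\|_2<\infty$.

Composition with $\ee^{tB}$ multiplies the $Y$ norm by $\ee^{-b_1t/m}$ if $d=1$, and by $\ee^{-(b_1/m+b_2/2)t}$ if $d=2$. By \eqref{eq:alpha},
\begin{align*}
\alpha-\frac{b_1}m&=b_1\Bigl(\frac12-\frac1s\Bigr)-|a_2|\leq-\delta&&\text{if }d=1,\\
\alpha-\frac{b_1}m-\frac{b_2}2&=b_1\Bigl(\frac12-\frac1s\Bigr)-\frac{|a_2|}2\leq-\delta&&\text{if }d=2 .
\end{align*}
Young's convolution inequality in each variable therefore yields
\begin{equation}\label{eq:mixed}
\|K_tf\|_2\lesssim\tau^{-1-1/s}\ee^{-\delta t}\|f\|_Y\quad(t>0),\qquad
\|K_tf\|_\infty\lesssim\ee^{-\delta t}\|f\|_Y\quad(t\geq1).
\end{equation}
The factor $\tau^{-1-1/s}\ee^{-\delta t}$ is integrable over $(0,\infty)$. The same estimates hold if $c_0$ is replaced by $c_0/2$ in the definition of $G_\tau$.

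\medskip
\noindent\underline{\textbf{Vanishing of the linear term.}}
By \eqref{eq:kernel} and the second estimate in \eqref{eq:mixed}, the integral in \eqref{eq:Duhamel} converges uniformly on $\R^3$ as $T\to\infty$. Thus $S(T)\omega$ converges uniformly to a field $\omega_\infty$. Each $S(T)\omega$ belongs to $C_0$, so $\omega_\infty\in C_0$.

On the other hand, \eqref{eq:S} gives $\partial_3S(T)\omega=\ee^{-a_3T}S(T)\partial_3\omega$. The matrix $\ee^{TA}$ has norm $\ee^{a_3T}$. By the Cauchy--Schwarz inequality and \eqref{eq:sigma},
\[
\|\partial_3S(T)\omega\|_\infty\lesssim(\sigma_1\sigma_2\sigma_3)^{-1/2}\|\partial_3\omega\|_2\longrightarrow0 .
\]
Hence $\omega_\infty$ is independent of $x_3$. Since it belongs to $C_0$, it vanishes. This proves \eqref{eq:envelope}.

\medskip
\noindent\underline{\textbf{Decay of the tails.}}
For $R\geq1$ let
\[
M(R)=\|\omega^*\|_{L^2(|y|\geq R)},\qquad V_R=\min\Bigl\{V,\ \sup_{|y|\geq R}v^*(y)\Bigr\}.
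\]
Since $v\in C_0$, dominated convergence gives $\|V_R\|_s\to0$ as $R\to\infty$. Split $F^*=f_1+f_2$, where $f_1=F^*\mathbf 1_{\{|y|\geq R\}}$. Then
\[
\|f_1\|_Y\leq\|V_R\|_sM(R),\qquad\|f_2\|_Y\leq C .
\]
For every $t>0$, the function $\eta\mapsto f_2(\ee^{tB}\eta)$ vanishes outside $\{|\eta|<R\}$. If $|y|\geq2R$ and $|\eta|<R$, then
\[
G_\tau(y-\eta)\leq\ee^{-c_0R^2/2}\,\tau^{-d}\ee^{-c_0|y-\eta|^2/(2\tau^2)} .
\]
It follows from \eqref{eq:envelope} and the first estimate in \eqref{eq:mixed} that
\[
M(2R)\leq C\|V_R\|_sM(R)+C\ee^{-c_0R^2/2},
\]
with $C$ independent of $R$. Given $n$, this implies $(2R)^nM(2R)\leq\frac12R^nM(R)+1$ for all large $R$. By iteration, $M(R)\leq C_nR^{-n}$.

Finally, $\omega^*$ is bounded and uniformly $\frac12$-H\"older continuous by Lemma \ref{lem:Duhamel}. Hence $\omega^*\geq\frac12\omega^*(y)$ on a ball with center $y$ and radius $c\,\omega^*(y)^2\leq1$. For $|y|\geq2$ we obtain $\omega^*(y)^{2+2d}\lesssim M(|y|-1)^2$. Since $n$ is arbitrary, the proposition follows.
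\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Taking the trace in \eqref{eq:D} shows that $\tr A=0$. Write $u=Ax+c+v$ with $v\in L^6(\R^3)$. Since $A$ is invertible, a translation reduces the problem to $c=0$.

We claim that $A$ is symmetric. Let $\omega_0$ be the constant vector $\curl(Ax)$, and let $\widetilde\omega=\curl v\in L^2(\R^3)$. The curl of \eqref{eq:NS} reads
\[
-A\omega_0=\Delta\widetilde\omega-Ax\cdot\nabla\widetilde\omega+A\widetilde\omega+\curl\bigl(v\times(\omega_0+\widetilde\omega)\bigr).
\]
Multiply by $\psi(x/R)$, where $\psi\in C_c^\infty(\R^3)$ has integral one, and move all derivatives onto this function. The left-hand side gives $-R^3A\omega_0$. The right-hand side is $O(R^{3/2})$, because $\widetilde\omega\in L^2$ and $v\in L^6$. Hence $A\omega_0=0$, so $\omega_0=0$ and the claim holds. After a rotation, $A$ satisfies \eqref{eq:A}.

By Lemma \ref{lem:H2}, $v$ is bounded, and Proposition \ref{prop:decay} gives \eqref{eq:vort-decay}. Suppose that $d=2$. Since $\diver\omega=0$, the divergence theorem on cylinders of large radius shows that $\int_{\R^2}\omega_3(y,z)\,dy$ is independent of $z$. This integral tends to zero as $z\to\infty$ by dominated convergence, because $\omega\in C_0$ and $\omega^*\in L^1(\R^2)$. Thus \eqref{eq:circ} holds.

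For both values of $d$, Theorem \ref{thm:vorticity} now shows that $v$ is constant. Since $v\in L^6(\R^3)$, we conclude that $v=0$.
\end{proof}

\subsection{Decay transfer from velocity to vorticity and proof of Theorem \ref{thm:velocity}}

\begin{proof}[Proof of Theorem \ref{thm:velocity}]
Here $d=2$, $B=\frac12I$ and $\alpha=\frac12$. The hypotheses give $v^*(y)\leq C(1+|y|)^{-1}$. By Lemma \ref{lem:kernel} with $F=v$,
\[
|S(T)\omega(x)|\leq C\int_{\R^2}G_1(y-\eta)\,\ee^{T/2}v^*(\ee^{T/2}\eta)\,d\eta,\qquad T\geq1 .
\]
The function $\ee^{T/2}v^*(\ee^{T/2}\eta)$ is at most $C/|\eta|$, and by \eqref{eq:vel-decay} it tends to zero for each $\eta\neq0$. Dominated convergence gives $S(T)\omega\to0$ pointwise, so \eqref{eq:envelope} holds.

We next obtain an initial rate of decay. Let $|y|\geq2$ and $0<\ell\leq1$. Comparing $\omega=\curl v$ with its mollification at scale $\ell$ and using Lemma \ref{lem:Duhamel}, we find
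\[
\omega^*(y)\lesssim\ell^{1/2}+\ell^{-1}|y|^{-1}.
\]
The choice $\ell=|y|^{-2/3}$ gives $\omega^*(y)\lesssim(1+|y|)^{-1/3}$.

Suppose now that $\omega^*(y)\lesssim(1+|y|)^{-\beta}$ for some $\beta\geq\frac13$. Then $f=(v\times\omega)^*$ satisfies both $f(y)\lesssim|y|^{-1-\beta}$ and $f(y)\lesssim|y|^{-4/3}$. Let $|y|\geq2$. We use the first bound for $|\eta|\geq|y|/2$. For $|\eta|<|y|/2$ we use the second bound, together with $G_\tau(y-\eta)\lesssim\ee^{-c_0|y|^2/8}$. This gives
\[
\int_{\R^2}G_\tau(y-\eta)f(\ee^{t/2}\eta)\,d\eta
\lesssim(\ee^{t/2}|y|)^{-1-\beta}+\ee^{-2t/3}|y|^{2/3}\ee^{-c_0|y|^2/8}
\lesssim\ee^{-2t/3}|y|^{-1-\beta}.
\]
By \eqref{eq:envelope},
\[
\omega^*(y)\lesssim|y|^{-1-\beta}\int_0^\infty\tau^{-1}\ee^{-t/6}\,dt\lesssim|y|^{-1-\beta}.
\]
Two applications of this step give \eqref{eq:vort-decay} with $\beta=\frac73>2$.

Condition \eqref{eq:circ} follows from Stokes' theorem and \eqref{eq:vel-decay}. By Theorem \ref{thm:vorticity}, $v$ is constant, and \eqref{eq:vel-decay} forces this constant to be zero.
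\end{proof}

\appendix

\section{Auxiliary estimates}\label{sec:appendix}

The following two lemmas were used in Proposition \ref{prop:decay}.

\begin{Lem}\label{lem:H2}
Under the hypotheses of Proposition \ref{prop:decay}, the fields $\omega$ and $\nabla v$ belong to $H^2(\R^3)$. Moreover, $v,\omega\in C_0$ and $\omega^*\in L^2(\R^d)$.
\end{Lem}

\begin{proof}
Fix $\eta_0\in C_c^\infty(\R^3)$ with $0\leq\eta_0\leq1$ and $\eta_0=1$ near the origin, and let $\eta=\eta_0(x/R)$ for $R\geq1$. Both $|\nabla\eta|$ and $|Ax\cdot\nabla\eta|$ are bounded independently of $R$. Testing \eqref{eq:vort} with $\eta^2\omega$ gives
\begin{align*}
\|\nabla(\eta\omega)\|_2^2
&=\int|\nabla\eta|^2|\omega|^2\,dx+\int\eta|\omega|^2(Ax+v)\cdot\nabla\eta\,dx+\int\eta^2\,\omega\cdot(A+\nabla v)\omega\,dx\\
&\lesssim\|\omega\|_2^2+\|v\|_6\|\omega\|_2\|\eta\omega\|_3+\|\nabla v\|_2\|\eta\omega\|_4^2\\
&\lesssim1+\|\nabla(\eta\omega)\|_2^{1/2}+\|\nabla(\eta\omega)\|_2^{3/2}.
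\end{align*}
The last step uses the Gagliardo--Nirenberg inequality. Letting $R\to\infty$, we obtain $\omega\in H^1$. Since $\diver v=0$, the Fourier transforms of $\nabla v$ and $\omega$ have the same modulus. Hence $\nabla v\in H^1\subset L^6$, and $v\in W^{1,6}\subset C_0$.

It follows that $g=(A+\nabla v)\omega-v\cdot\nabla\omega$ belongs to $L^2$. Differentiating \eqref{eq:vort}, we get
\[
-\Delta\partial_k\omega+Ax\cdot\nabla\partial_k\omega=\partial_kg-a_k\partial_k\omega .
\]
Testing with $\eta^2\partial_k\omega$ gives $\|\nabla(\eta\partial_k\omega)\|_2\lesssim\|\partial_k\omega\|_2+\|g\|_2$. Thus $\omega$ and $\nabla v$ belong to $H^2(\R^3)\subset C_0$.

Finally, $\omega^*(y)\lesssim\|\omega(y,\cdot)\|_{H^2(\R^{3-d})}$ for almost every $y$. Integration in $y$ shows that $\omega^*\in L^2(\R^d)$.
\end{proof}

\begin{Lem}\label{lem:V}
Let $v$ be smooth, with $v\in L^6(\R^3)\cap L^\infty(\R^3)$ and $\nabla v\in L^2(\R^3)\cap L^6(\R^3)$. Then $V(x_1)=\sup_{x_2,x_3}|v(x)|$ belongs to $L^s(\R)$ for every $s>2$.
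\end{Lem}

\begin{proof}
For $2<k\leq6$, define $\vartheta\in(0,1)$ by $\frac\vartheta3=(1-\vartheta)(1-\frac2k)$. The Gagliardo--Nirenberg inequality on $\R^2$ gives, for almost every $x_1$,
\[
V(x_1)\lesssim\|v(x_1,\cdot)\|_{L^6(\R^2)}^{\vartheta}\|\nabla v(x_1,\cdot)\|_{L^k(\R^2)}^{1-\vartheta}.
\]
Since $\frac\vartheta6+\frac{1-\vartheta}k=\frac{1-\vartheta}2$, H\"older's inequality shows that $V\in L^{2/(1-\vartheta)}(\R)$. We have $\vartheta\to0$ as $k\to2$, and $V$ is bounded. This proves the lemma.
\end{proof}

\begin{thebibliography}{KNSS09}

\bibitem[Bur48]{B1948}
J.~M. Burgers, \emph{A mathematical model illustrating the theory of turbulence}, Adv. Appl. Mech. \textbf{1} (1948), 171--199.

\bibitem[CW16]{CW2016}
D.~Chae and J.~Wolf, \emph{On Liouville type theorems for the steady Navier--Stokes equations in $\R^3$}, J. Differential Equations \textbf{261} (2016), 5541--5560.

\bibitem[Gal11]{G2011}
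G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem[GM11]{GM2011}
Th.~Gallay and Y.~Maekawa, \emph{Three-dimensional stability of Burgers vortices}, Comm. Math. Phys. \textbf{302} (2011), 477--511.

\bibitem[GW05]{GW2005}
Th.~Gallay and C.~E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. \textbf{255} (2005), 97--129.

\bibitem[GW06]{GW2006}
Th.~Gallay and C.~E. Wayne, \emph{Three-dimensional stability of Burgers vortices: the low Reynolds number case}, Phys. D \textbf{213} (2006), 164--180.

\bibitem[GW07]{GW2007}
Th.~Gallay and C.~E. Wayne, \emph{Existence and stability of asymmetric Burgers vortices}, J. Math. Fluid Mech. \textbf{9} (2007), 243--261.

\bibitem[GT01]{GT2001}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

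\bibitem[GW78]{GW1978}
D.~Gilbarg and H.~F. Weinberger, \emph{Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 381--404.

\bibitem[KNSS09]{KNSS2009}
G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem[KTW17]{KTW2017}
H.~Kozono, Y.~Terasawa, and Y.~Wakasugi, \emph{A remark on Liouville-type theorems for the stationary Navier--Stokes equations in three space dimensions}, J. Funct. Anal. \textbf{272} (2017), 804--818.

\bibitem[Ler33]{L1933}
J.~Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem[Mae09]{M2009}
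Y.~Maekawa, \emph{Existence of asymmetric Burgers vortices and their asymptotic behavior at large circulations}, Math. Models Methods Appl. Sci. \textbf{19} (2009), 669--705.

\bibitem[NRS96]{NRS1996}
J.~Ne\v cas, M.~R\r u\v zi\v cka, and V.~\v Sver\'ak, \emph{On Leray's self-similar solutions of the Navier--Stokes equations}, Acta Math. \textbf{176} (1996), 283--294.

\bibitem[Ser16]{S2016}
G.~Seregin, \emph{Liouville type theorem for stationary Navier--Stokes equations}, Nonlinearity \textbf{29} (2016), 2191--2195.

\bibitem[Sul59]{S1959}
R.~D. Sullivan, \emph{A two-cell vortex solution of the Navier--Stokes equations}, J. Aerospace Sci. \textbf{26} (1959), 767--768.

\bibitem[SZ26]{SZ2026}
Y.~Sun and G.~Zhang, \emph{A Liouville theorem for steady Navier--Stokes flows in the upper half-plane}, arXiv:2611.41359.

\bibitem[Tsa98]{T1998}
T.-P. Tsai, \emph{On Leray's self-similar solutions of the Navier--Stokes equations satisfying local energy estimates}, Arch. Rational Mech. Anal. \textbf{143} (1998), 29--51.

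\bibitem[Wan19]{W2019}
W.~Wang, \emph{Remarks on Liouville type theorems for the 3D steady axially symmetric Navier--Stokes equations}, J. Differential Equations \textbf{266} (2019), 6507--6524.

\bibitem[WY26]{WY2026}
W.~Wang and G.~Yang, \emph{New decay estimates and Liouville type theorems for the 3D axisymmetric stationary Navier--Stokes equations}, arXiv:2608.06040.

\bibitem[WZ26]{WZ2026}
W.~Wang and L.~Zhang, \emph{A Liouville theorem for steady Navier--Stokes flows in $\R^3$ with vorticity in a fixed plane}, arXiv:2612.24117.

\bibitem[Zha19]{Z2019}
N.~Zhao, \emph{A Liouville type theorem for axially symmetric $D$-solutions to steady Navier--Stokes equations}, Nonlinear Anal. \textbf{187} (2019), 247--258.

\end{thebibliography}

\end{document}
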